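\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\mt}{\widetilde M}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[Transverse minimal foliations]{On transverse minimal foliations without Reeb surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

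\begin{document}

\begin{abstract}
We study pairs of transverse minimal foliations of closed 3-manifolds whose fundamental group is not virtually solvable. If one of the two is $\RR$-covered, or has only leaves with cyclic fundamental group, then either there is a Reeb surface or they are the weak foliations of an Anosov flow. We also construct an example showing that this dichotomy fails for general minimal foliations.

\bigskip
\noindent{\bf Keywords:} Transverse foliations, Reeb surfaces, Anosov flows, 3-manifolds.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 57R30, 37D20, 37C86, 57K30.
\end{abstract}

\maketitle

\section{Introduction}

An Anosov flow on a 3-manifold can be recovered by intersecting its two weak foliations. It is natural to ask how far an arbitrary pair of transverse foliations $\cF_1,\cF_2$ can be from this model, a problem that goes back to Thurston \cite[\S 7]{Th}. We write $\cG=\cF_1\cap\cF_2$ and consider \emph{minimal} foliations, those with every leaf dense.

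In the examples of Matsumoto and Tsuboi \cite{MT}, $\cG$ fails to be Anosov because some leaf contains a \emph{Reeb surface} of $\cG$ (see \S\ref{ss.reeb}). Fenley and Potrie \cite{FP1} showed that this is the only obstruction in unit tangent bundles of hyperbolic surfaces. Barbot, Fenley and Potrie \cite[Theorem 1.3]{BaFP} obtained the same conclusion in any closed 3-manifold under three assumptions: both foliations are $\RR$-covered, both are skew Anosov foliations, and the actions of $\pi_1(M)$ on the two leaf spaces are conjugate. Our first result drops the last two assumptions and needs only a weak form of the first, for one of the foliations.

\begin{theorem}\label{thm.main}
Let $\cF_1,\cF_2$ be transverse minimal foliations of a closed 3-manifold $M$ whose fundamental group is not virtually solvable. Suppose that one of the two foliations has one of the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
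\item every family of pairwise non separated leaves of its lift to $\mt$ is finite (for instance, it is $\RR$-covered);
\item every leaf has trivial or cyclic fundamental group (for instance, it is an Anosov foliation).
\end{enumerate}
Then exactly one of the following holds: $\cF_1$ or $\cF_2$ contains a Reeb surface of $\cG$; or $\cG$ is the orbit foliation of a transitive topological Anosov flow whose weak foliations are $\cF_1$ and $\cF_2$.
\end{theorem}

By Shannon's theorem \cite{Sh}, such a flow is orbit equivalent to a smooth Anosov flow. The assumption on $\pi_1(M)$ is needed, as the examples of \cite[\S 4.2]{BaFP} show. In the $\RR$-covered setting, the remaining hypotheses of \cite{BaFP} thus become conclusions:

\begin{corollary}\label{cor.rcov}
Let $\cF_1,\cF_2$ be transverse, minimal, $\RR$-covered foliations of a closed 3-manifold whose fundamental group is not virtually solvable. Then either both contain a Reeb surface, or they are the weak foliations of a skew $\RR$-covered topological Anosov flow.
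\end{corollary}

One would like to remove (a) and (b) altogether. Our second result says that this is impossible.

\begin{theorem}\label{thm.example}
There is a closed 3-manifold, whose fundamental group contains a non abelian free group, with two transverse minimal foliations such that neither contains a Reeb surface and $\cG$ has a nonempty open set of closed leaves. In particular $\cG$ is not the orbit foliation of an Anosov flow.
\end{theorem}

The strongest earlier result we know is in the preprint \cite{FP3} of Fenley and Potrie. It concerns transverse foliations by Gromov hyperbolic leaves, not necessarily minimal. When $\pi_1(M)$ is not virtually solvable, they prove that either $\cG$ is leafwise quasigeodesic or there is a \emph{generalized} Reeb surface. The latter is a Reeb surface or a \emph{Reeb crown}, a non compact analogue with a single closed boundary leaf. An extension with Hammerlindl to foliations without torus leaves is announced there, again with crowns. For minimal foliations satisfying (a) or (b), Theorem \ref{thm.main} sharpens both alternatives: it produces a true Reeb surface in one case and an Anosov flow in the other. The example of Theorem \ref{thm.example} is not leafwise quasigeodesic (by Proposition \ref{prop.anosov}), so crowns cannot be omitted from the general statement.

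Two of our intermediate results, Propositions \ref{prop.disc} and \ref{prop.spiral}, have counterparts in \cite{FP3}. We give separate proofs, which minimality makes short, and we use no result of that paper. The last step towards Theorem \ref{thm.main} rests on \cite{FP2} and on the quasigeodesic fans of \cite{Cal,BtFP}, and Lemma \ref{lem.bands} is close to a lemma of Feng and Ures \cite[Lemma 5.5]{FU}. The main new points are Proposition \ref{prop.key} and the construction of the example. We do not classify the pairs that have Reeb surfaces, and we do not know whether the example can be made transversely smooth.

After the background in \S\ref{s.back}, we study in \S\ref{s.forks} the region between two non separated leaves of $\cG$. Sections \ref{s.disc} and \ref{s.conn} use this to find Reeb annuli, and \S\ref{s.haus} treats the case without non separated leaves. Theorem \ref{thm.main} is proved in \S\ref{s.proof} and Theorem \ref{thm.example} in \S\ref{s.example}.

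\section{Background}\label{s.back}

\subsection{Foliations and orbits}
Foliations have $C^1$ leaves and are tangent to continuous plane fields. We write $\Gamma=\pi_1(M)$. From here to the end of \S\ref{s.haus}, the foliations $\cF_1,\cF_2$ are minimal and transversely oriented, and $\cG$ is oriented. The unit speed flow along the lift of $\cG$ to $\mt$ is denoted by $\phi^t$, and its flow lines are called \emph{orbits}. An orbit is \emph{periodic} if a nontrivial element of $\Gamma$ preserves it.

A \emph{box} is a closed product chart for both foliations. Its transverse coordinates $(s,t)$ label the plaques of $\wcF_1$ and $\wcF_2$ and increase with the transverse orientations. We write $y\geq x$ when this holds for both coordinates. A \emph{square} is a cross section of a box, so it is parametrized by $(s,t)$.

Minimal foliations have no compact leaves. The following facts are standard consequences of Novikov's theorem and compactness \cite{CC}.
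\begin{enumerate}[label=(F\arabic*)]
\item Leaves of $\wcF_i$ are properly embedded planes and meet a transversal at most once. Hence, for $L\in\wcF_1$ and $E\in\wcF_2$, the set $L\cap E$ meets a box in at most one segment, and orbits are properly embedded.
\item The leaves of $\wcF_i$ meeting two given transversals form an interval. The same holds for the orbits of a leaf meeting two transversals in that leaf. If the transversals are disjoint, all these orbits meet them in the same order.
\item The stabilizer of a leaf of $\wcF_i$ is the fundamental group of its projection, and is free.
\item For each nonempty open set $U\subset\mt$ there is $\rho>0$ such that every disc of radius $\rho$ in a leaf meets a translate of $U$.
\end{enumerate}

\subsection{Reeb surfaces and Anosov flows}\label{ss.reeb}
A \emph{Reeb annulus} is a compact annulus in a leaf, bounded by two oppositely oriented closed leaves of $\cG$, whose interior leaves spiral from one boundary component to the other. Without orientability assumptions, a \emph{Reeb surface} is the projection of a Reeb annulus from a finite cover. Disjoint, freely homotopic, essential simple closed curves on an orientable surface bound an annulus. Together with the Poincar\'e--Bendixson theorem, this gives:
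\begin{enumerate}[label=(F5)]
\item Let $\gamma\neq1$ preserve two distinct orbits of a leaf. Suppose that they are non separated in this leaf, or equivalently, that $\gamma$ moves one forward and the other backward and preserves no orbit between them. Then the strip between them projects onto a Reeb annulus.
\end{enumerate}

The flow is a \emph{topological Anosov flow}, with weak stable foliation $\cF_1$ and weak unstable foliation $\cF_2$, if distinct orbits of a leaf of $\wcF_1$ are asymptotic in the future and diverge in the past, and the same holds in leaves of $\wcF_2$ with time reversed (see \cite[\S 5]{BtFP}). Such a flow has at most one closed orbit in each weak leaf, so it has no Reeb surface. It is transitive when its weak foliations are minimal.

\subsection{Two earlier results}

\begin{theorem}[{\cite[Claim 8.2 and Theorem 8.1]{BaFP}}]\label{thm.bafp}
Suppose that some leaf of $\wcF_1$ and some leaf of $\wcF_2$ have disconnected intersection. Then there are $L\in\wcF_1$, $E\in\wcF_2$ and two distinct orbits in $L\cap E$ which are non separated both in $L$ and in $E$.
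\end{theorem}

Indeed, the claim gives two orbits that are non separated in a leaf of one foliation and lie in a single leaf of the other. This is the hypothesis of the quoted theorem.

\begin{theorem}[{\cite[\S 2.3 and Theorem 1.1]{FP2}, \cite[\S 6]{BtFP}}]\label{thm.qg}
Suppose that $\Gamma$ is not virtually solvable. Then the leaves of $\wcF_1$ and $\wcF_2$ are uniformly quasi-isometric to the hyperbolic plane. If the space of orbits of every such leaf is Hausdorff, then orbits are uniform quasigeodesics in these leaves, and each of $\wcF_1,\wcF_2$ has a leaf in which all orbits share an ideal endpoint.
\end{theorem}

\section{Forks and fingers}\label{s.forks}

\begin{definition}
A \emph{positive $\cF_1$-fork} is a pair $(p,p')$ of points on distinct orbits of a leaf $L\in\wcF_1$ with the following property. There are disjoint positive transversals $\tau,\tau':[0,1]\to L$, starting at $p$ and $p'$, such that for each $t>0$ the point $\tau(t)$ flows forward to $\tau'(t)$ along a segment $\sigma_t$. The \emph{chord} is the arc $\alpha=\tau\cup\sigma_1\cup\tau'$, and the \emph{finger} is $D=\bigcup_{t>0}\sigma_t$. We write $E_t$ for the leaf of $\wcF_2$ through $\tau(t)$ and $r$ for the forward ray of $p$.
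\end{definition}

Negative forks and $\cF_2$-forks are defined in the same way. Two distinct orbits are non separated in a leaf exactly when they carry a fork. Sliding $p,p'$ along their orbits gives another fork, so we speak of the \emph{first} and \emph{last} orbit of a fork. Every statement below has versions with the sign, the foliations or the direction of time exchanged.

The frontier of $D$ in $L$ is contained in the union of $\alpha$ and the set of limit points of $\sigma_t$ as $t\to0$. By (F1) and (F2), this set of limit points is a disjoint union $r\cup\Phi$, where $\Phi$ is closed and misses the orbit of $p$. Moreover $(x,q)$ is a positive fork for all $x\in r$ and $q\in\Phi$.

\begin{lemma}\label{lem.rect}
Let $\Delta\subset L$ be a compact rectangle foliated as a product by orbit segments. Let $\beta$ be the union of its three sides other than the lowest segment. If $(p,p')$ is a positive fork with $p\in\Delta$, then its chord meets $\beta$.
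\end{lemma}

\begin{proof}
The interior of the chord lies in the leaves $E_t$, $t>0$. These are strictly on the positive side of $E_0$, so they miss the lowest side of $\Delta$. If the chord misses $\beta$, it therefore stays in $\Delta$, and $p'\in\Delta$. Then the orbits of $p$ and $p'$ meet a common transversal, which is impossible for distinct non separated orbits.
\end{proof}

\begin{lemma}\label{lem.neck}
Suppose that $D$ meets only finitely many translates of a nonempty bounded open set $U$, and let $\rho$ be given by \textup{(F4)}. Then there are points $x_n\in r$ going to infinity and points $q_n\in\Phi$ with $d_L(x_n,q_n)\leq2\rho$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the closed $\rho$-neighborhoods of $r$ and $\Phi$ in $L$. Outside a compact set, no disc of radius $\rho$ lies in $D$. So $A\cup A'$ covers $D$ outside a compact set. If the lemma fails, there is a compact set $K\subset L$ whose interior contains $\alpha$, $A\cap A'$ and $D\setminus(A\cup A')$.

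Choose $x\in r$ whose forward ray misses $K$. For small $t$, follow $\sigma_t$ from a point close to $x$ until it first meets $K$, at a point $y_t$. This arc starts in $A$, so by connectedness it misses $A'$. Let $y\in K$ be a limit point of $y_t$ as $t\to0$. If $y\in r$, then $y$ precedes $x$, and $\sigma_t$ would cross a small box around $y$ twice. Hence $y\in\Phi$, and some $y_t$ lies in $A'$, a contradiction.
\end{proof}

We say that $\gamma$ \emph{attracts at} $E\in\wcF_2$ if it preserves $E$ and is a topological contraction on the positive side of $E$ in the leaf space.

\begin{lemma}\label{lem.attract}
Suppose that $\gamma$ preserves the first orbit of a positive $\cF_1$-fork and moves it forward. Then $\gamma$ attracts at $E_0$.
\end{lemma}

\begin{proof}
For large $k$, the positive transversal $\gamma^k\tau$ starts on $r$ and misses $\alpha$. So it lies in $D$, apart from its initial point, and $\gamma^kE_1=E_{t_k}$ for some $t_k>0$. Since $\bigcup_{t\geq\delta}\sigma_t$ is compact for each $\delta>0$, we have $t_k\to0$.
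\end{proof}

\section{Disconnected intersections produce Reeb annuli}\label{s.disc}

\begin{proposition}\label{prop.disc}
If some leaf of $\wcF_1$ and some leaf of $\wcF_2$ have disconnected intersection, then both $\cF_1$ and $\cF_2$ contain a Reeb annulus.
\end{proposition}

A \emph{corner} is a pair of disjoint squares $R,R'$, both parametrized by $[0,1]^2$, with the following property. The points $p\in R$ and $p'\in R'$ with parameter $0$ lie on distinct orbits, while for every $z\neq0$ the point $z$ of $R$ flows forward to the point $z$ of $R'$, along a segment $\sigma_z$. Then $p,p'$ lie in the same leaves $L\in\wcF_1$ and $E\in\wcF_2$, and they form a positive fork in both.

Under the hypothesis of the proposition there is a corner, after changing transverse orientations if necessary. To see this, center two squares with matching coordinates at the orbits given by Theorem \ref{thm.bafp}. The set of $z$ such that the two points labeled $z$ lie on one orbit is open, and by (F2) it meets each horizontal segment in an interval. We may assume it contains $(0,t)$ and $(s,0)$ for small $s,t>0$. It then contains some segment $\{\epsilon\}\times[0,\delta]$, and so it contains $([0,\epsilon]\times[0,\delta])\setminus\{0\}$.

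\begin{lemma}\label{lem.corner}
The first orbit of a corner is periodic.
\end{lemma}

\begin{proof}
Let $r$ be the forward ray of $p$ and let $T=\bigcup_{z\neq0}\sigma_z$. Let $C$ be the compact set formed by $R$, $R'$ and the segments $\sigma_{(s,t)}$ with $\max(s,t)=1$. Points of $T$ far from $C$ have parameter $z$ close to $0$.

\medskip\noindent\emph{Step 1. Let $B$ be a box disjoint from $C$ and let $x\in B\cap\overline T$. Then every $y\in B$ with $y\geq x$ which is not on the orbit of $x$ belongs to $T$.}

Suppose first that $x\in T$, and join $x$ to $y$ by a path along which both coordinates are nondecreasing. The set of times at which the path lies in $T$ is open to the right, by continuity of the flow. It is closed under increasing limits, because the parameter $z$ stays away from $0$. So $y\in T$. For $x\in\overline T$, this gives all $y$ with both coordinates larger than those of $x$. The remaining $y$ are limits of such points with parameters bounded away from $0$.

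\medskip\noindent\emph{Step 2. Returns to a fixed pair of squares.}

Let $B_0$ be a box centered at $p$, and let $U\subset \Int B_0$ be the open set where both coordinates are smaller than those of $p$. If $\gamma C$ misses $B_0\cup C$, then $\gamma T$ misses $U$. Otherwise Step 1 gives $p\in\gamma\sigma_{(s,t)}$ for some $(s,t)$. Lemma \ref{lem.rect}, applied to $\bigcup_{t'\geq t}\gamma\sigma_{(s,t')}$, then forces the chord of $(p,p')$, which lies in $C$, to meet $\gamma C$.

Thus Lemma \ref{lem.neck} applies to the finger $\bigcup_{t>0}\sigma_{(0,t)}$ and gives points $x_n,q_n$. We have $q_n\in E$ for large $n$. Indeed, by Step 1, points of the $\wcF_2$-plaque of $q_n$ with larger $s$-coordinate are limits of points of $\sigma_{(s,t)}$, with $s>0$ fixed and $t\to0$. So they lie on $\sigma_{(s,0)}\subset E$.

Pass to a subsequence and choose $g_n\in\Gamma$ so that $g_n^{-1}x_n$ and $g_n^{-1}q_n$ converge. The limits are distinct by (F1). Center small disjoint squares $S,S'$ at them, with $S$ disjoint from its translates. Let $y_n\in S$ and $y_n'\in S'$ be the points on the orbits of $g_n^{-1}x_n$ and $g_n^{-1}q_n$. For $y\in S$ put $S_y=\{x\in S: x\geq y,\ x\neq y\}$, and similarly for $S'$.

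By Step 1, the sets $g_nS_{y_n}$ and $g_nS'_{y'_n}$ lie in $T$. Their parameters fill two sets of the form $([0,a]\times[0,b])\setminus\{0\}$. If $z$ lies in both, then $\sigma_z$ crosses $g_nS$ and afterwards $g_nS'$. Let $Z$ be the set of points of $S$ that flow forward into $S'$. After passing to a subsequence and trimming the top and the right of $S$ along two fixed leaves, we obtain
\begin{equation}\label{eq.stairs}
y_n\in\Int S,\qquad y_n\notin Z,\qquad S_{y_n}\subset Z\qquad\text{for all }n.
\end{equation}

\medskip\noindent\emph{Step 3. Counting returns.}

If $y_n=y_m$ with $g_n\neq g_m$, we are done. Otherwise we may assume that the points $y_n=(s_n,t_n)$ are distinct. By \eqref{eq.stairs} no two are comparable. Along a subsequence, one coordinate strictly decreases and the other strictly increases. By symmetry, suppose that $s_n$ decreases, and put
\[
K=[s_3,s_1]\times[t_1,t_3]\subset\Int S.
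\]
Then $y_2\in\Int K$, and $y_n\notin K$ for $n\geq4$. By (F2) and \eqref{eq.stairs}, the left and bottom sides of $K$ miss $Z$. Points of $K\cap Z$ flow into the interior of $S'$, since $y_1',y_3'$ are interior points.

Let $w$ be the top right vertex of $S$. The parameter of $g_mw\in T$ tends to $0$ as $m\to\infty$. Fix $m$ so large that the backward orbit of $g_mw$ crosses $g_2S$ at a point $g_2w'$ with $w'\in Z\cap\Int K$. Put $h=g_2^{-1}g_m$. Let $\Lambda$ be a compact orbit segment which starts at $w'$, contains $hw$ and meets $S'$.

Let $\cR$ be the set of $g\in\Gamma$ such that $r$ crosses $g(\Int S)$, ordered by crossing time. We claim that \emph{for all but finitely many $g\in\cR$, the ray $r$ crosses $gh^{-1}K$ before it crosses $gS$.}

Let $gy$ be the crossing point and put $k=gh^{-1}$. For late $g$, the sets $gS$, $kS$, $kS'$ and $k\Lambda$ are far from $C$. By Step 1, each $x\in S_y$ determines the segment $\sigma(x)$ of $T$ through $gx$, and $\sigma(x)$ depends continuously on $x$. Consider the set of $x\in S_y$ such that $\sigma(x)$ crosses $k(\Int K)$ and afterwards $kS'$.
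\begin{itemize}
\item It contains $w$, because $k\Lambda\subset\sigma(w)$.
\item It is open, because both crossings are interior.
\item It is closed. For a limit point $x$, the segment $\sigma(x)$ crosses $kK$ at a point $kx'$ with $x'\in Z$, and $x'\leq w'$ because $x\leq w$. So $x'$ lies on no side of $K$.
\end{itemize}
Hence this set is all of $S_y$, and by connectedness every $\sigma(x)$ crosses $kK$ before $gS$. As $x\to y$, the initial part of $\sigma(x)$ up to $gS$ converges to that of $r$. This proves the claim.

So for some $N$, the injection $g\mapsto gh^{-1}$ sends each element of $\cR$ after the first $N$ to an earlier element whose crossing point lies in $K$. Among the first $N+j$ elements, at least $j$ therefore have their crossing point in $K$. Thus at most $N$ elements of $\cR$ have it outside $K$. This contradicts $y_n\notin K$ for $n\geq4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.disc}]
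Let $\ell,\ell'\subset L\cap E$ be the first and last orbits of a corner, and let $\gamma\neq1$ preserve $\ell$. If $\gamma\ell'=\ell'$, then (F5) gives Reeb annuli in the projections of both $L$ and $E$.

Otherwise, the orbit of $\sigma_z$ passes near $\ell'$ and near $\gamma\ell'$, in an order independent of the small parameter $z$. So one of these two orbits is last in one corner and first in another. It is periodic by Lemma \ref{lem.corner}. By Lemma \ref{lem.attract} and its time reversal, a generator of its stabilizer and the inverse of this generator both attract at $E$. This is absurd.
\end{proof}

\section{Connected intersections}\label{s.conn}

In this section we assume that $L\cap E$ is connected for all $L\in\wcF_1$ and $E\in\wcF_2$.

The two points of a positive $\cF_1$-fork $(p,p')$ now lie in distinct leaves $E,E'$ of $\wcF_2$, which are non separated on the positive side. Conversely, any leaf of $\wcF_1$ meeting two such leaves contains a positive fork, since it meets each approaching leaf in a single orbit. In particular \emph{forks persist}: the leaves $L_s$ close to $L$ contain positive forks $(p_s,p'_s)\in E\times E'$ whose chords vary continuously with $s$.

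\begin{lemma}\label{lem.notboth}
No orbit is the first orbit of both an $\cF_1$-fork and an $\cF_2$-fork.
\end{lemma}

\begin{proof}
Suppose that $(p,p')$ and $(p,p'')$ are such forks. We may assume both are positive. Then $p'\neq p''$, since only $p'$ lies in the $\wcF_1$-leaf of $p$. Center disjoint squares $R,R',R''$ at the three points.

By persistence, for $(s,t)\in(0,\epsilon]^2$ the point $(s,t)$ of $R$ reaches $R'$ at a time $a(s,t)$ and $R''$ at a time $b(s,t)$. Both functions are continuous. If $s$ is fixed and $t\to0$, then $a\to\infty$ and $b$ stays bounded. If $t$ is fixed and $s\to0$, the opposite happens. So $a=b$ somewhere, contradicting $R'\cap R''=\emptyset$.
\end{proof}

\begin{lemma}\label{lem.uniform}
There is $\rho$ such that the conclusion of Lemma \ref{lem.neck} holds for every positive $\cF_1$-fork.
\end{lemma}

\begin{proof}
Fix one family $(p_s,p_s')$ as above, with chords in a compact set $C$. Take a box $B$ centered at $p_0$ in which every $\wcF_1$-plaque contains some $p_s$. Let $U$ be the part of $\Int B$ on the negative side of the $\wcF_2$-plaque of $p_0$.

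Consider any positive $\cF_1$-fork, with chord $\alpha$ and segments $\sigma_t$. Suppose that $\alpha$ misses $\gamma(B\cup C)$ and that some $\sigma_a$ meets $\gamma U$. A positive transversal in an $\wcF_1$-plaque of $\gamma B$ leads from $\sigma_a$ to some $\gamma p_s$. It misses $\alpha$, so it stays in the rectangle $\bigcup_{t\geq a}\sigma_t$. This contradicts Lemma \ref{lem.rect}. Hence the finger meets only finitely many translates of $U$.
\end{proof}

\begin{proposition}\label{prop.spiral}
Let $(p,p')$ be a positive $\cF_1$-fork with $p\in E\in\wcF_2$. Then the forward ray of $p$ is contained in, or asymptotic in $E$ to, a periodic orbit which is the first orbit of a positive $\cF_1$-fork.
\end{proposition}

\begin{proof}
Let $\cW\subset E$ be the set of first points of positive $\cF_1$-forks. It is open, saturated by orbits and invariant under $\Stab(E)$. Let $\cK\subset\cW$ be the set of $x$ belonging to a positive fork $(x,x')$ with $x'$ at leafwise distance at most $2\rho$ from $x$. By Lemma \ref{lem.uniform}, every orbit in $\cW$ meets $\cK$ at arbitrarily large times.

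We show that $\cK/\Stab(E)$ is compact. Let $(x_n,x_n')$ be such forks, and let $E'_n$ be the $\wcF_2$-leaf of $x_n'$. Along a subsequence, there are $\gamma_n\in\Gamma$ with $\gamma_nx_n\to x$ and $\gamma_nx_n'\to x'$. The points $x,x'$ lie in one leaf of $\wcF_1$, at distance at most $2\rho$. Take transversals to $\wcF_2$ centered at $x$ and $x'$. For large $n$, the leaves $\gamma_nE$ and $\gamma_nE_n'$ are the lower endpoints, in these two transversals, of the interval of leaves meeting both. So they do not depend on $n$, and they contain $x$ and $x'$. Thus $(x,x')$ is a positive fork, in this order by persistence. For a fixed large $m$ we have $\gamma_m^{-1}\gamma_n\in\Stab(E)$ and $\gamma_m^{-1}\gamma_nx_n\to\gamma_m^{-1}x\in\cK$, as required.

Now work in the open subset $\cW_0=\cW/\Stab(E)$ of the projection of $E$. Let $O$ be a relatively compact open neighborhood of $\cK/\Stab(E)$ in $\cW_0$. Each point of $\overline O$ enters $O$ at some time at least $1$, and by compactness this time can be taken uniformly bounded. Hence every forward orbit in $\cW_0$ has compact closure in $\cW_0$, and its limit set contains a minimal set. It suffices to show that this minimal set is a closed orbit, since an orbit that accumulates on a closed orbit of an orientable surface converges to it.

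Suppose it is not. A non closed recurrent orbit meets a simple closed transversal $c\subset\cW_0$. The first return map to $c$ is defined on a nonempty open set. If this set were all of $c$, the return map would be a homeomorphism and the leaf would be compact. So some component of the domain has an endpoint $a$ whose forward orbit never returns to $c$. Lift to $E$. The orbits leaving this component all reach one lift of $c$, along an arc that projects injectively to $c$ and is therefore bounded. As the starting point tends to $a$, the arrival point tends to some $a'$. This point is not on the orbit of $a$, so $(a,a')$ is an $\cF_2$-fork. As $a\in\cW$, this contradicts Lemma \ref{lem.notboth}.
\end{proof}

The next result transfers forks from one foliation to the other.

\begin{proposition}\label{prop.key}
Suppose that there is an $\cF_1$-fork, and that neither foliation contains a Reeb annulus. Then:
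\begin{enumerate}[label=\textup{(\roman*)}]
\item $\wcF_2$ has infinitely many pairwise non separated leaves;
\item some leaf of $\cF_2$ has non cyclic fundamental group;
\item there is an $\cF_2$-fork.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the fork is positive. By Proposition \ref{prop.spiral}, there is a positive $\cF_1$-fork whose first orbit $\ell$ is preserved by some $\gamma\neq1$. Let $\ell'$ be its last orbit. By (F5) the orbits $\gamma^k\ell'$ are pairwise distinct. They lie in one leaf of $\wcF_1$, hence in distinct leaves of $\wcF_2$. All these leaves are limits of $E_t$ as $t\to0$. This proves (i).

Orbits close to $\ell$ on its positive side pass near $\ell'$ and $\gamma\ell'$ in a fixed order. So one of these two, say $\ell^*\subset E^*\in\wcF_2$, is the last orbit of one positive fork and the first orbit of another. Apply Proposition \ref{prop.spiral} and its time reversal. In $E^*$, the orbit $\ell^*$ is forward asymptotic to a periodic orbit $\eta_+$ and backward asymptotic to a periodic orbit $\eta_-$. Let $\gamma_+$ and $\gamma_-$ generate their stabilizers, with $\gamma_+$ moving $\eta_+$ forward and $\gamma_-$ moving $\eta_-$ backward. By Lemma \ref{lem.attract}, both $\gamma_+$ and $\gamma_-$ attract at $E^*$.

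We claim that $\gamma_+$ and $\gamma_-$ have no common nontrivial power. A relation $\gamma_+^a=\gamma_-^{-b}$ with $a,b>0$ is impossible, since both elements attract. In particular $\eta_+\neq\eta_-$, and $\ell^*$ is not periodic. Suppose that $\gamma_+^a=\gamma_-^b$ with $a,b>0$. This element moves $\eta_+$ forward and $\eta_-$ backward. It preserves no orbit between them, since $\ell^*$ is asymptotic to both. Then (F5) gives a Reeb annulus, contrary to hypothesis. This proves the claim, and with it (ii).

If (iii) fails, the space of orbits of $E^*$ is a line. Let $I_+$ be the set of orbits forward asymptotic to $\eta_+$ from the side of $\ell^*$. Define $I_-$ in the same way for $\eta_-$ and backward time. Then $I_\pm$ is an open $\gamma_\pm$-invariant interval with endpoint $\eta_\pm$. It contains $\ell^*$ and no periodic orbit. Hence $\eta_+$ and $\eta_-$ lie on opposite sides of $\ell^*$, and the other endpoint of $I_+$ lies in $[\eta_-,\ell^*)$. This endpoint is preserved by $\gamma_+$, so it is not in $I_-$, and it must be $\eta_-$. Thus $\gamma_+$ preserves $\eta_-$, contradicting the claim.
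\end{proof}

\section{Absence of forks implies Anosov}\label{s.haus}

\begin{proposition}\label{prop.anosov}
Suppose that $\Gamma$ is not virtually solvable and that there are no forks. Then, after reversing time if necessary, $\phi$ is a topological Anosov flow with weak stable foliation $\cF_1$ and weak unstable foliation $\cF_2$.
\end{proposition}

Without forks, the space of orbits of each leaf is a line. So intersections of leaves are connected, and Theorem \ref{thm.qg} applies. In each leaf, an orbit has two distinct ideal endpoints, which vary continuously with the orbit. Call a leaf a \emph{forward} (or \emph{backward}) \emph{fan} if all its orbits have the same forward (or backward) endpoint. By connectedness, the leaves provided by Theorem \ref{thm.qg} are of one of these two kinds.

By the Morse lemma, there is a constant $K$ such that a leaf $L$ is a forward fan if and only if
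\begin{equation}\label{eq.fan}
d_L\big(\phi^t(y),\phi^{[0,\infty)}(x)\big)\leq K\quad\text{for all }x,y\in L\text{ and }t> K(1+d_L(x,y)).
\end{equation}
The distance is realized at a time bounded in terms of $t$ and $d_L(x,y)$, so this condition passes to limits of leaves. By minimality, and after reversing time if necessary, all leaves of $\wcF_1$ are forward fans. Likewise the leaves of $\wcF_2$ are all forward fans or all backward fans. We also take $K$ to bound the Hausdorff distance between two orbits of a leaf with the same endpoints.

\begin{lemma}
The leaves of $\wcF_2$ are backward fans.
\end{lemma}

\begin{proof}
Suppose they are forward fans. In a leaf $L\in\wcF_1$, choose a compact transversal $\tau$ joining two orbits with different backward endpoints. Let $H\supset\tau$ be a finite union of boxes whose translates cover $\mt$. Let $n(T)$ be the number of translates of $H$ met by $\phi^{[0,T]}(H)$. Replacing $\gamma$ by $\gamma^{-1}$ shows that $\phi^{[-T,0]}(H)$ meets the same number of translates.

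Two points $x,y$ of a box are joined by a path in an $\wcF_1$-plaque followed by a path in an $\wcF_2$-plaque. Applying \eqref{eq.fan} twice, $\phi^{[0,T]}(y)$ stays uniformly close to $\phi^{[0,cT+c]}(x)$, for a uniform constant $c$. So $n(T)$ grows at most linearly.

On the other hand, the backward saturation of $\tau$ is the region of $L$ bounded by $\tau$ and two rays with distinct endpoints. The part of it within distance $T$ of $\tau$ has area exponential in $T$, and flows into $\tau$ in time at most linear in $T$. By (F1), $L$ meets each translate of $H$ in a set of bounded area. So $n(T)$ grows exponentially, a contradiction.
\end{proof}

\begin{lemma}\label{lem.bands}
Distinct orbits of a leaf of $\wcF_1$ have distinct backward endpoints. Distinct orbits of a leaf of $\wcF_2$ have distinct forward endpoints.
\end{lemma}

\begin{proof}
By symmetry we prove the first statement. Choose $\epsilon>0$ with the following property. If a box of diameter less than $\epsilon$ contains $u$, and $v$ is within distance $K$ of $u$ in their common $\wcF_2$-leaf, then every leaf of $\wcF_2$ through the box meets the unit disc around $v$ in the $\wcF_1$-leaf of $v$.

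Suppose two orbits of $L\in\wcF_1$ have the same endpoints. Arbitrarily far in the past, the band between them is crossed by a path of length at most $K$. Each such path is covered by $N$ boxes of diameter less than $\epsilon$, with $N$ independent of the path. Fix $N+1$ orbits in the band. Two of them, lying in leaves $E^-,E^+\in\wcF_2$, pass through a common such box $B_n$ for a sequence $B_n$ going to the backward end of the band.

Let $E$ lie strictly between $E^-$ and $E^+$, let $\ell$ be any orbit in $E$, and let $L'$ be the $\wcF_1$-leaf of $\ell$. Since $E$ is a backward fan, for large $n$ there are points $v_n\in\ell$, going to its backward end, within distance $K$ of $B_n\cap L\cap E$ in $E$. By the choice of $\epsilon$, the two orbits $L'\cap E^\pm$ pass within distance $1$ of $v_n$ in $L'$. So they, and all the orbits between them, have the same backward endpoint as $\ell$.

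Thus the backward endpoint is constant near $\ell$ in $L'$. This holds for every orbit in an open set of leaves of $\wcF_2$, and hence for every orbit, by minimality of $\cF_2$. Then all orbits of $L$ have the same two endpoints, and $L$ lies within distance $K$ of one orbit. This is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.anosov}]
Distinct orbits of a leaf of $\wcF_1$ diverge in the past by Lemma \ref{lem.bands}. They eventually stay within distance $K$ in the future, by \eqref{eq.fan}. If they were not asymptotic, a limit of their translates would give two distinct orbits at bounded Hausdorff distance in some leaf, contradicting Lemma \ref{lem.bands}. The argument for $\wcF_2$ is symmetric.
\end{proof}

\section{Proof of the dichotomy}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The two alternatives exclude each other. Suppose there is no Reeb surface. Pass to a finite cover in which both foliations are transversely oriented and $\cG$ is oriented. Minimality and properties (a) and (b) are inherited, and there is no Reeb annulus. By Proposition \ref{prop.disc}, intersections of leaves in $\mt$ are connected.

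If there is a fork in one foliation, then by Proposition \ref{prop.key}(iii) there are forks in both. Parts (i) and (ii), applied twice, show that neither foliation satisfies (a) or (b). So there are no forks, and Proposition \ref{prop.anosov} applies.

Only one orientation of the orbits makes the leaves of $\wcF_1$ forward fans. It is therefore preserved by the whole group $\pi_1(M)$, and the flow descends to $M$. It is transitive because its weak foliations are minimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rcov}]
Work in the same cover. The boundary of a lifted Reeb annulus consists of two non separated orbits. These lie in a single leaf of the other foliation, since that foliation is $\RR$-covered. So if one foliation contains a Reeb annulus, both do, by Proposition \ref{prop.disc}. Otherwise Theorem \ref{thm.main} gives an $\RR$-covered Anosov flow. It is not a suspension, since $\pi_1(M)$ is not virtually solvable, so it is skew \cite{Ba,Fe}.
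\end{proof}

\section{Minimal foliations with neither Reeb surfaces nor Anosov intersection}\label{s.example}

We now prove Theorem \ref{thm.example}. We start with the coordinate foliations of the 3-torus and replace two interlocking product blocks by blocks built on a horseshoe. Each new block runs through holes in the other, and so cuts the annuli that could have been Reeb annuli. The flow model of a horseshoe (compare \cite{BBY}) and the spinning of a foliation along the boundary (compare \cite{Ga}) are classical.

\subsection{Two interlocking blocks}
On $(\RR/\ZZ)^3$, with coordinates $(s,t,z)$, let $\cF_1$ and $\cF_2$ be given by $s=\mathrm{const}$ and $t=\mathrm{const}$. Fix closed intervals $I\subset\RR/\ZZ$ and $I_0\subset\Int I$. Let $\Omega$ be the $(s,z)$-torus minus the interiors of the two \emph{holes} $I\times[0,\frac14]$ and $I\times[\frac12,\frac34]$. It is foliated by the circles and arcs $s=\mathrm{const}$. Each hole has two sides tangent to this foliation and two sides transverse to it. Put
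\[
Y=\{(s,t,z):(s,z)\in\Omega,\ t\in I\},\qquad \iota(s,t,z)=(t,s,\tfrac12-z).
\]
The involution $\iota$ exchanges the two foliations. The 3-torus is the union of $Y$, $\iota Y$ and the solid torus $V=\{s,t\notin\Int I\}$, and these have disjoint interiors.

The boundary of $Y$ consists of a \emph{bottom} and a \emph{top} copy of $\Omega$, tangent to $\cF_2$; four \emph{side faces}, tangent to $\cF_1$; and four squares $\Sigma_j=I\times I\times\{j/4\}$, $j\in\ZZ/4$, transverse to $\cG$. The same four squares lie in $\partial(\iota Y)$, and $\iota\Sigma_j=\Sigma_{2-j}$.

\subsection{A horseshoe block}
Let $A=[-\frac14,\frac54]$ and $a_i(u)=i+\frac14(u-i)$ for $i=0,1$. Let $A_0,A_*,A_1$ be the closures of the components of $A\setminus(a_0A\cup a_1A)$, from left to right. Define a partial map $f$ of $A\times A$ by
\[
f(a_i(u),v)=(u,a_i(v)).
\]
Let $W$ be the quotient of $A\times A\times\RR$ by the relation $(x,\tau+1)\sim(f(x),\tau)$. This is a 3-manifold with boundary and corners. It carries the complete flow $X=\partial_\tau$, tangent to the boundary, the closed form $\omega=d\tau$, and the foliation $v=\mathrm{const}$. We call $v$ the \emph{height}.

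Orbits of $X$ correspond to maximal orbits of $f$. Those with a first point are parametrized by the surface $\Omega_0$ obtained from $A\times A_0$, $A\times A_*$ and $A\times A_1$ by identifying horizontal edges under $f$. Those with a last point are parametrized by the surface $P_0$ obtained from $A_0\times A$, $A_*\times A$ and $A_1\times A$ by identifying vertical edges under $f$. The two surfaces have the same boundary, the space of orbits of $\partial W$.

In $\Omega_0$, the rectangles $A\times A_i$ close up into annuli with cores $\delta_i=\{i\}\times A_i$. The rectangle $A\times A_*$ is a band that climbs from the left side of the annulus around $\delta_1$ to the right side of the annulus around $\delta_0$. So $\Omega_0$ is a pair of pants. Embed it in the $(s,z)$-torus so that horizontal segments go into circles $s=\mathrm{const}$, with $z$ increasing with $u$ and $s$ increasing with $v$, and so that each $\delta_i$ meets every circle once. The complement consists of a disc and an annulus. Choose a small rectangle in each, spanning the same interval of circles, and change coordinates so that these rectangles are the two holes.

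Now $\Omega_0\subset\Omega$, and every leaf of $\Omega$ meets $\delta_0\cup\delta_1$. The curves $\delta_0,\delta_1$ and a circle $s=\mathrm{const}$ form a basis of $H_1(\Omega)$.

Identify the union of the $X$-orbits having a first point with $\Omega_0\times\RR$. There $\omega=d\tau+\theta$, where $\theta$ is a closed form on $\Omega_0$. Extend $\theta$ to a closed form on $\Omega$ with period zero on the circles $s=\mathrm{const}$. Let
\[
\widehat N=W\cup_{\Omega_0\times\RR}(\Omega\times\RR).
\]
On $\widehat N$, let $\cF_1$ be given by $v=\mathrm{const}$ in $W$ and by $s=\mathrm{const}$ in $\Omega\times\RR$, and let $\cF_2=\ker\omega$. These foliations are smooth, transverse and $X$-invariant.

The $X$-orbits that leave every compact set in the past are parametrized by $\Omega$. Those that do so in the future are parametrized by $P=P_0\cup(\Omega\setminus\Int\Omega_0)$. Adding $\Omega$ and $P$ at the corresponding ends of the orbits gives a compact manifold with corners $N^+$. In the collar coordinate $1/\log|\tau|$, both foliations extend smoothly. The surfaces $\Omega$ and $P$ become leaves of $\cF_2$, with holonomy infinitely tangent to the identity. On $P$, the foliation $\cG$ has the two closed leaves $\eta_i=A_i\times\{i\}$.

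\begin{lemma}\label{lem.block}
The block $N^+$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A half leaf of $\cG$ in $P$ either ends on a transverse side of a hole, or converges to or lies in $\eta_0$ or $\eta_1$. No leaf ends on holes in both directions. The leaves through $\{\frac12\}\times A$ are pairwise distinct and spiral in both directions.
\item Each component of $P\setminus(\eta_0\cup\eta_1)$ contains the boundary of a hole.
\item Leaves of $\cG$ in $\Omega\times\RR$ project homeomorphically onto leaves of $\Omega$. No other leaf of $\cG$ in $\widehat N$ is closed.
\item The curves $\eta_0,\eta_1$ lie in distinct leaves of $\cF_1|_{N^+}$, and these leaves miss $\Omega\times\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving to the right, a leaf in $A_0\times A$ at height $v$ reenters this rectangle at height $a_0(v)$, so it converges to $\eta_0$. A leaf in $A_*\times A$ enters $A_0\times A$. A leaf in $A_1\times A$ other than $\eta_1$ eventually leaves this rectangle and cannot return, since its left edge is glued only to its own right edge. Moving to the left, the roles of $0$ and $1$ are exchanged. Every leaf of $\Omega$ meets $\Omega_0$. So every leaf of $P$ meets $P_0$, and a half leaf avoiding $P_0$ ends on a hole. This proves (i).

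Every point of $P_0\setminus(\eta_0\cup\eta_1)$ is joined to $\partial P_0$ by a vertical segment missing $\eta_0\cup\eta_1$. Each component of $\Omega\setminus\Omega_0$ contains the boundary of a hole. This proves (ii).

The first part of (iii) holds because $\theta$ has period zero on the circles. Any other leaf lies on $X$-orbits with no first point. It is then an increasing union of horizontal segments, each in the interior of the next, so it is a line.

Finally, the $X$-orbits at height $0$ or $1$ have no first point. The heights met by a leaf made of such orbits form one class of the relation generated by $v\sim a_i(v)$. The heights $0$ and $1$ lie in different classes. This proves (iv).
\end{proof}

\subsection{Gluing}
Stack five layers to form a block
\[
N=(\Omega\times[0,1])\cup N^+\cup(P\times[0,1])\cup N^-\cup(\Omega\times[0,1]),
\]
where $N^-$ is a copy of $N^+$ turned upside down. In the three product layers $\cF_2$ is horizontal. In the two outer ones, $\cF_1$ is a product. In the \emph{middle layer} $P\times[0,1]$ we twist $\cF_1$ as follows.

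Consider five arcs in $P$: the four transverse sides of the holes, each a copy of $I$, and the arc $\{\frac12\}\times[0,1]$. By Lemma \ref{lem.block}(i), no leaf meets the union of their interiors twice. On the side corresponding to $\Sigma_j$ take a diffeomorphism $k_j$ of $I$, equal to the identity near $\partial I$, to be chosen below. On the fifth arc take $\psi(v)=v^{\sqrt2}$.

Join the identity to each of these maps by linear interpolation, stationary near the two ends of $[0,1]$. This moves the leaves of $P$ that meet the five arcs, and we leave all other leaves fixed. The traces of the leaves under this motion are the leaves of $\cF_1$ in the middle layer. The moving leaves accumulate only on $\eta_0\cup\eta_1$, and holonomy contracts the five arcs exponentially as they approach these curves. Hence $\cF_1$ is a foliation with smooth leaves, tangent to a continuous plane field. It is smooth near $\partial P\times[0,1]$, and it induces the original foliation on each level $P\times\{\lambda\}$.

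The boundary of $N$ has the same pattern of faces as $\partial Y$. The bottom and top are copies of $\Omega$. On each side face $\cG$ is a product foliation by arcs. Identify this face with the corresponding face of $Y$, preserving $\cG$, so that the middle layer corresponds to $t\in I_0$. Make these identifications product maps, the same for all faces, near the bottom and the top.

This identifies the boundary of each square of $N$ with some $\partial\Sigma_j$. Inside the square, leaves of $\cF_1$ run from bottom to top with holonomy $k_j$. Leaves of $\cF_2$ run from side to side with some holonomy $h_j$. This is a diffeomorphism of $I$ which preserves $I_0$, is the identity near $\partial I$, and does not depend on the twisting. We now choose
\[
k_j=h_{2-j}.
\]

Replace $Y$ by $N$. Using $\iota$, replace $\iota Y$ by a second copy $N'$ of $N$, with the names of the foliations exchanged. The tangential faces are glued as in the 3-torus. On $\Sigma_j$, the block $N$ induces the holonomies $(k_j,h_j)$ for $(\cF_1,\cF_2)$, and $N'$ induces $(h_{2-j},k_{2-j})$. These pairs are equal. So the two squares are identified by a unique diffeomorphism that preserves both foliations and is the identity on the boundary.

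Near every tangential face the foliations are products, and across the squares we glue along the flow of $\cG$. We obtain a smooth closed manifold $M$ with two transverse foliations, tangent to continuous plane fields and smooth outside the two middle layers. They are transversely orientable, and $\cG$ is orientable. The involution $\iota$ exchanges them, and $V$ is filled by closed leaves of $\cG$.

\subsection{Minimality}
By symmetry it suffices to treat $\cF_1$. First, every leaf meets $N$. This is clear for leaves in $V$. In $N'$ it holds because every leaf of $\cF_2|_N$ meets the squares: in $\widehat N$, each leaf of $\ker\omega$ meets every $X$-orbit.

Next, every leaf of $\cF_1|_{N^\pm}$ contains a horizontal segment of $A\times A\times\{0\}$, since every leaf of $\Omega$ meets $\Omega_0$. The point $(\frac12,v)$ exits to $P$. So the segment at height $v$ in $N^+$ lies on the same leaf as the segment at height $\psi(v)$ in $N^-$, where $\psi$ is extended by the identity. Hence every leaf of $\cF_1$ contains such a segment in $N^+$.

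Fix a leaf, and let $Z\subset A$ be the nonempty closed set of heights of the segments of $N^+$ in its closure. The heights $v$ and $a_i(v)$ lie on the same leaf. Iterating $a_1$ gives $1\in Z$. For $v\in(0,1]$, using $a_0$ in $N^+$ and then in $N^-$ gives
\[
v\in Z\iff 4^{-1}v\in Z\iff 4^{-1/\sqrt2}\,v\in Z .
\]
As $\sqrt2$ is irrational, $Z$ contains $[0,1]$.

So the closure of every leaf contains the open set $O$ formed by the leaves through heights in $(0,1)$. Every leaf then meets $O$, so $O=M$, and $\cF_1$ is minimal.

The leaf of $\cF_2$ containing the bottom of $N$ is non compact and has positive genus. By (F3), $\pi_1(M)$ contains a non abelian free group.

\subsection{There is no Reeb surface}
By orientability and (F5), it suffices to exclude Reeb annuli in $M$. We first locate the closed leaves of $\cG$.

The maps $h_j,k_j$ preserve $I_0$. So on each square, the leaves of each foliation fall into three classes: low, middle and high. A leaf of $\cG$ entering $N$ on a middle leaf of $\cF_2$, in either direction, spirals onto some $\eta_i\times\{\lambda\}$, by Lemma \ref{lem.block}(i). The same holds for $N'$ and $\cF_1$.

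The points of a square that are middle for neither foliation form four corner cells. By Lemma \ref{lem.block}(iii), their leaves cross $N$ and $N'$ alternately, preserve the classes, and return to the same cell. The return map preserves both foliations. It is the identity on the two outer edges of the cell, which lie on closed leaves of $N$ or $N'$ over the circles bounding the holes. So it is the identity on the cell.

Together with Lemma \ref{lem.block}, this shows that every closed leaf of $\cG$ has a neighborhood filled by closed leaves, except for the curves $\eta_i\times\{\lambda\}$ in the middle layers of $N$ and $N'$. By symmetry, we may assume that a Reeb annulus has a boundary component $\eta_i\times\{\lambda\}$ in $N$.

\emph{Suppose the annulus lies in a leaf of $\cF_2$.} Its interior contains a component of $(P\setminus(\eta_0\cup\eta_1))\times\{\lambda\}$, because such a component contains no closed leaf. By Lemma \ref{lem.block}(ii), it contains the boundary of a hole. The leaf of $\cG$ along a tangent side of this hole spirals onto closed leaves of $N$ in both directions. A transverse side contains a point that is middle for both foliations, and the leaf through it spirals onto a closed leaf of $N'$ in one direction. But all interior leaves of a Reeb annulus have the same limit sets, a contradiction.

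\emph{Suppose the annulus lies in a leaf of $\cF_1$.} The annulus $\eta_i\times[0,1]$ is filled by closed leaves. So $\lambda$ is $0$ or $1$, say $\lambda=0$, and the Reeb annulus lies on the side of $N^+$. By Lemma \ref{lem.block}(iv), its interior leaves never leave $\widehat N$. Both boundary components therefore lie in one leaf of $\cF_1|_{N^+}$. By Lemma \ref{lem.block}, $\eta_i$ is the only closed leaf of $\cG$ there. This is again a contradiction, and it completes the proof of Theorem \ref{thm.example}.\qed

\end{document}
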